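\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\irri}[2]{{\rm Irr}_{#1}(#2)}
\newcommand{\acdd}[2]{{\rm acd}_{#1}(#2)}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\tS}{{\tilde S}}

\begin{document}

\title[Average degrees in the principal block]{Average character degrees in the principal block and $p$-nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C15, 20C20.}
\keywords{character degrees, $p$-nilpotence, averages, principal block}

\begin{abstract}
We prove that if $p$ is an odd prime, then a finite group is $p$-nilpotent exactly when the irreducible characters of $p'$-degree in its principal $p$-block have average degree less than $2(p+1)/(p+3)$. More generally, we find the best bound for every prime $p$, every field of values containing the $p$th roots of unity, and every set of primes allowed to divide the group order. For some sets of primes, the bound is met only by groups of $p$-length greater than one. We also classify the groups whose average over the complex numbers is less than $2$.
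\end{abstract}

\maketitle

\section{Introduction}

All groups here are finite, and $p$ is a prime. For a subfield $k$ of $\CC$, let $\irri{k,p'}G$ be the set of irreducible characters of $G$ that have values in $k$ and degree prime to $p$, and let $\acdd{k,p'}G$ be the average of their degrees. We omit $k$ when $k=\CC$. The field generated by the $p$th roots of unity is denoted by $\QQ_p$, so $\QQ_2=\QQ$.

A theorem of Thompson (Corollary 12.2 of \cite{text}) says that $G$ is $p$-nilpotent if $\acdd{p'}G=1$, and Navarro and Tiep showed in \cite{NT} that $\acdd{\QQ_p,p'}G=1$ is enough. Following work of Isaacs, Loukaki, and Moret\'o \cite{ILM} on the average of all the degrees, Hung proved in \cite{hung} that these averages need only be less than $4/3$, or $3/2$ when $p=2$. Lewis then showed in Theorem 4.1 of \cite{lewis} that for odd $p$ and $k\supseteq\QQ_p$, the best bound on $\acdd{k,p'}G$ is $2(p+1)/(p+3)$, and that for $p=2$ and $k=\QQ$, it is $2$. He assumed solvability, and noted that the results in \cite{hung} remove this assumption. He also gave larger bounds for groups of odd order and suspected that most of them could be improved. This was done by Elsharif and Lewis in \cite{EL}.

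Thompson's theorem has also been refined using the principal $p$-block $B_0(G)$. Isaacs and Smith proved in \cite{IS} that $G$ is $p$-nilpotent if all the characters of $p'$-degree in $B_0(G)$ are linear. Recently, Lyons, Mart\'inez, Navarro, and Tiep \cite{LMNT} and Ruhstorfer and Schaeffer Fry \cite{RSF} have together shown that it is enough to assume this for the characters with values in $\QQ_p$.

In this paper, we prove a theorem that contains both kinds of result. Write $\acdd{k,p'}{B_0(G)}$ for the average degree of the characters in $\irri{k,p'}G$ that lie in $B_0(G)$. Fix a field $k$ with $\QQ_p\subseteq k\subseteq\CC$ and a nonempty set $\pi$ of primes with $p\notin\pi$. For a $\pi$-number $n>1$, let $d(n)$ be the order of $p$ modulo $n$, let $m=(p^{d(n)}-1)/n$, let $\ell$ be the number of $n$th roots of unity in $k$, and put
$$
f(n)=\frac{\ell+mn}{\ell+m}.
$$
For a prime $r\in\pi$ such that $p$ divides $d(r)$, let $e(r)$ be the $p'$-part of $d(r)$, and put
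$$
g(r)=r-\frac{r-1}{p^{e(r)}}.
$$
We will see that there is a least number among all the values $f(n)$ and $g(r)$. We call it $\beta=\beta(p,k,\pi)$.

\begin{theorem}\label{first}
Let $G$ be a $(\pi\cup\{p\})$-group. Then $G$ is $p$-nilpotent if and only if $\acdd{k,p'}{B_0(G)}<\beta$. Also, $G$ is $p$-nilpotent if $\acdd{k,p'}G<\beta$. There is a solvable $(\pi\cup\{p\})$-group that is not $p$-nilpotent for which both averages equal $\beta$.
\end{theorem}

So far as we know, the statement about the block is new even for $k=\CC$ with no restriction on the primes. Its hypothesis is implied by $\acdd{k,p'}G<\beta$ and is strictly weaker: the block average is $1$ for every $p$-nilpotent group, while $\acdd{p'}G$ is unbounded on such groups. Taking $\pi$ to be the odd primes other than $p$ gives a block version of the results in \cite{EL}. Here are some values of $\beta$.

\begin{corollary}\label{values}
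Let $G$ be a group and let $k\supseteq\QQ_p$. Then $G$ is $p$-nilpotent if one of the following holds, and each bound is best possible.
\begin{enumerate}
\item $p$ is odd and $\acdd{k,p'}{B_0(G)}<2(p+1)/(p+3)$.
\item $p=2$ and $\acdd{k,2'}{B_0(G)}<2-2^{1-c}$, where $c\ge2$ is the least integer such that $k$ contains a primitive $(2^c-1)$th root of unity. If there is no such integer, the bound is $2$.
\item $p=2$, the order of $G$ is prime to $3$, and $\acdd{\QQ,2'}{B_0(G)}<3$.
\end{enumerate}
\end{corollary}

The values $f(n)$ come from Frobenius groups, but the values $g(r)$ come from groups of $p$-length $2$, and they cannot be left out. For example, the bound in (3) is met by $C_2^4\rtimes(C_5\rtimes C_4)$ and by no group of $2$-length $1$. The condition $k\supseteq\QQ_p$ is also needed. Without it, take a prime $n$ not dividing $p(p-1)$; then no nonlinear irreducible character of the Frobenius group $C_p^{d(n)}\rtimes C_n$ has values in $k$.

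Let $q$ be the smallest prime in $\pi$, and note that $\beta\le f(q)<q$. We can still describe $G$ when the average lies between $\beta$ and $q$.

\begin{theorem}\label{second}
Let $G$ be a $(\pi\cup\{p\})$-group with $\acdd{k,p'}{B_0(G)}<q$. Then $G$ is $p$-solvable, and $G/O_{p',p}(G)$ is a subdirect product of cyclic $p'$-groups and Frobenius groups $C_r\rtimes C_{p^j}$ with $r$ a prime and $r\le 2q-2$. If $\acdd{k,p'}{B_0(G)}<2$, then $G/O_{p',p}(G)$ is an abelian $p'$-group.
\end{theorem}

For $p=2$, the group $A_5$ has average $3=q$, so the inequality must be strict. When $k=\CC$, we determine all the groups with average less than $2$.

\begin{theorem}\label{third}
Let $G$ be a group that is not $p$-nilpotent. Then $\acdd{p'}{B_0(G)}<2$ if and only if $G/O_{p'}(G)=P\rtimes H$ for a $p$-group $P$ and a $p'$-group $H$ such that, with $W=[P/P',H]$, one of the following holds:
\begin{enumerate}
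\item $|H|=2$,
\item $WH$ is the affine group ${\rm AGL}_1(|W|)$,
\item $p=7$ and $WH$ is the Frobenius group of order $21$,
\item $p=3$ and $WH\cong S_3\times S_3$.
\end{enumerate}
The average is $2(|W|+1)/(|W|+3)$, $2(|W|-1)/|W|$, $9/5$, or $16/9$, respectively.
\end{theorem}

In particular, for odd $p$ the block average equals Lewis's bound exactly when $WH$ is dihedral of order $2p$. Our results depend on the classification of the finite simple groups through Section \ref{nonabelian}.

\section{Some Preliminaries}

From now on, $G$ is a $(\pi\cup\{p\})$-group. We write $\X(G)$ for the set of characters in $\irri{k,p'}G$ that lie in $B_0(G)$, and we abbreviate their average degree to $a(G)$. Every nonlinear character in $\irri{k,p'}G$ has degree at least $q$.

Multiplication by a linear character permutes the blocks of $G$. Thus, the linear characters in $\X(G)$ form a group that acts on $\X(G)$. Our first lemma takes the place of Theorem 2.4 of \cite{lewis}, and it applies to every normal subgroup.

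\begin{lemma}\label{quotient}
Let $N$ be a normal subgroup of $G$, and let $\Y$ be either $\X(G)$ or $\irri{k,p'}G$. If the average degree $b$ of the characters in $\Y$ is less than $q$, then $a(G/N)\le b$.
\end{lemma}

\begin{proof}
Put $\X=\X(G/N)$, so that $\X\subseteq\Y$. Let $\Lambda$ be the group of linear characters in $\Y$. Suppose that $\lambda\in\Lambda$ and that $\lambda\X$ meets $\X$. Then $N$ is in the kernel of $\lambda$, and multiplication by $\lambda$ fixes the block $B_0(G/N)$. Hence, $\lambda\X=\X$. It follows that the sets $\lambda\X$ for $\lambda\in\Lambda$ are pairwise equal or disjoint, and so their union has average degree $a(G/N)$. This union contains $\Lambda$. The remaining members of $\Y$ therefore have degree at least $q>b$, which forces $a(G/N)\le b$.
\end{proof}

Next, we show that a single character can force $a(G)\ge q$. The idea of balancing the linear characters against induced extensions comes from Proposition 3.2 of \cite{hung} and Theorem 3.3 of \cite{lewis}.

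\begin{lemma}\label{orbit}
Let $N\le G'$ be normal in $G$. Suppose that $\theta\in\irr N$ has an extension $\psi$ to its stabilizer $I$, and that $\chi=\psi^G$ lies in $\X(G)$. Let $L$ be the intersection of the kernels of the linear characters in $\X(G)$. If $\chi(1)-q\ge(q-1)|G:IL|$, then $a(G)\ge q$.
\end{lemma}

\begin{proof}
The group of linear characters in $\X(G)$ is $\Lambda=\irr{G/L}$. For $\lambda\in\Lambda$, we have $\lambda\chi=(\lambda_I\psi)^G$. By the Clifford correspondence and Gallagher's theorem, this equals $\chi$ if and only if $\lambda_I=1_I$. Thus, the $\Lambda$-orbit of $\chi$ has length $|\Lambda|/|G:IL|$. The hypothesis implies that $\chi$ is nonlinear, so
$$
\sum_{\eta\in\X(G)}(\eta(1)-q)\ge|\Lambda|(1-q)+\frac{|\Lambda|}{|G:IL|}(\chi(1)-q)\ge0. \qedhere
$$
\end{proof}

Congruences between algebraic integers are taken modulo a fixed maximal ideal containing $p$. The following standard fact holds for any group $Y$.

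\begin{lemma}\label{block}
Let $\chi\in\irr Y$, and let $Z$ be the set of elements of $Y$ whose class size is prime to $p$. If $p$ divides $\chi(1)$, then $\chi(x)\equiv0$ for all $x\in Z$. Otherwise, $\chi$ lies in $B_0(Y)$ if and only if $\chi(x)\equiv\chi(1)$ for all $x\in Z$.
\end{lemma}

\begin{proof}
The numbers $|x^Y|\chi(x)/\chi(1)$ are algebraic integers, and $\chi$ lies in $B_0(Y)$ exactly when they are congruent to $|x^Y|$ for all $x\in Y$. Both statements follow.
\end{proof}

\section{Affine groups}

In this section, $G=VH$, where $H>1$ and $V$ is a faithful irreducible $H$-module of characteristic $p$. Since $C_G(V)=V$, the group $G$ has only one $p$-block. Also, $G$ is not $p$-nilpotent. We say that $G$ has {\it type I} if $H$ is cyclic. We say that $G$ has {\it type II} if $H$ is a Frobenius group whose kernel has prime order and whose complement is a cyclic $p$-group.

\begin{lemma}\label{types}
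If $G$ has type I, then $a(G)=f(|H|)$. If $G$ has type II with $H=KP$, where the kernel $K$ has order $r$ and $P$ is a complement, then
$$
a(G)=r-\frac{r-1}{w}\ge\frac{r+1}2\ge2,\qquad\text{where }w=|V|^{1/|P|}.
$$
In this case, $a(G)\ge g(r)$ if $p$ divides $d(r)$, and $a(G)\ge f(r)$ otherwise.
\end{lemma}

\begin{proof}
If $H$ is cyclic of order $n$, then $G$ is a Frobenius group and $|V|=p^{d(n)}$. It has $\ell$ linear characters with values in $k$. It has $m$ nonlinear irreducible characters, all of degree $n$ and with values in $\QQ_p$. Thus, $a(G)=f(n)$.

Now suppose that $G$ has type II. Since $K$ fixes no nonprincipal character of $V$, Theorem 15.16 of \cite{text} shows that $P$ fixes exactly $w$ characters in $\irr V$. A nonprincipal character of $V$ lies in an orbit of $p'$-length exactly when its stabilizer in $H$ is conjugate to $P$. As $N_H(P)=P$, each such orbit contains exactly one fixed point of $P$, so there are $w-1$ such orbits.

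Let $\lambda\ne1_V$ be fixed by $P$, and let $\hat\lambda$ be its extension to $VP$ that is trivial on $P$. The irreducible characters of $G$ over $\lambda$ are the distinct characters $(\hat\lambda\mu)^G$ for $\mu\in\irr P$, and they have degree $r$. Since $\hat\lambda$ has values in $k$, the Clifford correspondence shows that $(\hat\lambda\mu)^G$ has values in $k$ if and only if $\mu$ does. The irreducible characters of $H$ of $p'$-degree are those of $H/K\cong P$. If $c=|\irri{k,p'}P|$, we obtain
$$
a(G)=\frac{c+c(w-1)r}{cw}=r-\frac{r-1}w.
$$
The displayed inequalities hold because $w\ge2$ and $r\ge3$.

Each irreducible $K$-submodule of $V$ has dimension $d(r)$, so $d(r)$ divides $\dim V$. Hence, the $p'$-part of $d(r)$ divides the integer $\dim V/|P|$. If $p$ divides $d(r)$, this gives $w\ge p^{e(r)}$ and $a(G)\ge g(r)$. Otherwise, taking $\ell$ and $m$ as in the definition of $f(r)$, we have $w\ge p^{d(r)}\ge1+m/\ell$, and so $a(G)\ge r-(r-1)\ell/(\ell+m)=f(r)$.
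\end{proof}

\begin{corollary}\label{attained}
The minimum $\beta$ exists, and it is the least value of $a(G)$ among the groups of types I and II.
\end{corollary}

\begin{proof}
With $t=n/\ell$, we have $f(n)=\ell(1+mt)/(\ell+m)$. This expression is nondecreasing in each of the positive integers $\ell$, $m$, and $t$. By Dickson's lemma, a set of triples of positive integers has only finitely many minimal members, so $f$ has a least value. Since $g(r)\ge(r+1)/2$, it follows that $\beta$ exists.

By Lemma \ref{types}, it remains to see that all the values of $f$ and $g$ occur. For $f(n)$, let $V$ be the field of order $p^{d(n)}$, and let $H$ be its multiplicative subgroup of order $n$. For $g(r)$, do the same with $n=r$, and then extend $H$ by the Sylow $p$-subgroup of the Galois group of $V$. The resulting group has type II with $w=p^{e(r)}$.
\end{proof}

We now show that these are the only groups that matter.

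\begin{theorem}\label{affine}
Suppose that $H$ is $p$-solvable and $a(G)<q$. Then $G$ has type I, or $G$ has type II with $r\le2q-2$.
\end{theorem}

\begin{proof}
Choose a nonprincipal $\lambda\in\irr V$ fixed by a Sylow $p$-subgroup of $H$, and let $T$ be its stabilizer in $H$. Since $\irr V$ is a faithful irreducible module, $T$ is core-free in $H$. Put $I=VT$, and let $\hat\lambda$ be the extension of $\lambda$ to $I$ that is trivial on $T$. Then $\hat\lambda^G\in\X(G)$. With $L$ as in Lemma \ref{orbit}, put $s=|G:IL|$ and $t=|IL:I|$. These are $\pi$-numbers, and $st=|H:T|>1$. Lemma \ref{orbit} gives $st-q<(q-1)s$, that is,
$$
t<q-1+q/s.
$$

If $s>1$, then $s\ge q$, so $t<q$ and hence $t=1$. Then $G'\le L\le I$, so $T$ is normal in $H$. It follows that $T=1$ and $H$ is abelian. Thus, $H$ is cyclic.

Suppose that $s=1$. Then $|H:T|\le2q-2<q^2$, so $|H:T|$ is a prime $r$, and $H$ is a transitive permutation group of degree $r$. If $r=2$, then $H$ is cyclic. We may therefore assume that $r$ is odd, which forces $q\ge3$. The odd prime divisors of $r-1$ are at most $(r-1)/2<q$, so no prime in $\pi$ divides $r-1$.

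Let $K$ be a minimal normal subgroup of $H$. Then $K$ is transitive, so $r$ divides $|K|$. As $H$ is $p$-solvable, $K$ is a $\pi$-group. A Sylow $r$-subgroup $R$ of $K$ is generated by an $r$-cycle, so $|N_K(R):R|$ divides $r-1$, and thus $N_K(R)=R$. By Burnside's theorem, $K$ has a normal $r$-complement, and the minimality of $K$ gives $K=R$. Hence, $H\le C_r\rtimes C_{r-1}$, and $H/K$ is a cyclic $p$-group. This group is trivial for type I and nontrivial for type II.
\end{proof}

\section{Nonabelian chief factors}\label{nonabelian}

We need a fact about simple groups. Without the congruence $(*)$, the next theorem is Theorem 3.3 of \cite{NT}; see also Lemma 2.2 of \cite{hung}. A principal block version of that result was proposed in \cite{LMNT}, and its verification was completed in \cite{RSF}, so we do not regard the theorem as new. We include a proof of the form that we use. The method of extending semisimple characters through Gelfand--Graev characters and duality goes back at least to \cite{brunat} and \cite{spath}.

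\begin{theorem}\label{simple}
Let $S$ be a nonabelian simple group of order divisible by $p$, let $Q$ be a Sylow $p$-subgroup of $S$, and let $A={\rm Aut}(S)$. There is a nonprincipal $\theta\in\irr S$ of $p'$-degree whose stabilizer $T$ in $A$ has $p'$-index, and $\theta$ has an extension $\hat\theta\in\irr T$ with values in $\QQ_p$ such that
\begin{equation}
\hat\theta(x)\equiv\theta(1)\quad\text{for all }x\in C_T(Q). \tag{$*$}
\end{equation}
\end{theorem}

\begin{proof}
If $C_A(Q)\le Q$, then $(*)$ is automatic, and we are done by \cite{NT}. In general, an element $x\in C_A(Q)$ has class size prime to $p$ in $S\langle x\rangle$, so Lemma \ref{block} applies to it. Let $\G$ be the Galois group over $\QQ_p$ of the field of $|A|$th roots of unity. This group preserves principal blocks.

\medskip
{\it Case 1: $p=2$.} Take $\hat\theta$ from \cite{NT}, and let $x\in C_T(Q)$. Pairing elements with their inverses, we see that the sum of the values of $\hat\theta$ on the elements of odd order in $S\langle x\rangle$ is an odd integer. By block orthogonality, the restriction of $\hat\theta$ to $S\langle x\rangle$ lies in the principal block, and $(*)$ follows. In the remaining cases, $p$ is odd.

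\medskip
{\it Case 2: $S=A_n$ with $n\ne6$.} (We treat $A_6$ as ${\rm PSL}_2(9)$.) Let $c$ be the remainder of $n$ modulo $p$. Let $\hat\theta\in\irr{S_n}$ correspond to the partition $(n-1,1)$ if $c=0$, to $(n-2,2)$ if $c=1$, and to $(c,1^{n-c})$ if $c\ge2$. The degrees $n-1$, $n(n-3)/2$, and $\binom{n-1}{c-1}$ are greater than $1$ and prime to $p$. Each partition has $p$-core $(c)$ and is not self-conjugate. Thus, $\hat\theta$ is a rational character in $B_0(S_n)$ that is irreducible on $S$, as required.

\medskip
{\it Case 3: $S$ is sporadic or the Tits group.} Here $|A:S|\le2$. Suppose first that $A=SC_A(Q)$. By the theorem of \cite{LMNT} and \cite{RSF} stated in the Introduction, $B_0(S)$ contains a nonlinear character $\theta$ of $p'$-degree with values in $\QQ_p$. By Alperin's theorem \cite{alperin}, $\theta$ has a unique extension in $B_0(A)$. Uniqueness shows that this extension has values in $\QQ_p$, and it satisfies $(*)$.

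We may now assume that $|A:S|=2$ and that $C_A(Q)$ lies in $S$ but not in $Q$. We use two facts from the Atlas \cite{atlas} about the thirteen groups with $|A:S|=2$. First, the centralizer orders show that $C_S(Q)\not\le Q$ implies $|Q|\le p^2$, and also implies $p=5$ if $S$ is $J_3$ or $O'N$. Second, the field of values of each irreducible character of $S$ has $2$-power degree, except for three characters of $J_3$ of degree $1920$ and three characters of $O'N$ of degree $207360$.

Since $|Q|\le p^2$, all characters in $B_0(S)$ and $B_0(A)$ have $p'$-degree by \cite{BF}. In particular, the six exceptions do not lie in $B_0(S)$. Hence, the elements of odd order in $\G$ fix every character in $B_0(S)$, and so they fix every character in $B_0(A)$. Thus, the $\G$-orbits in $B_0(A)$ have $2$-power length.

Let $R$ be a Sylow $2$-subgroup of $A$, and let $y\in S$ have order $p$. The character $(1_R)^A$ is projective, so its principal block part vanishes at $y$. It contains $1_A$ once, and no other constituent is trivial on $S$. Multiplicities and values at $y$ are constant on $\G$-orbits. Therefore, some $\G$-fixed constituent $\chi\ne1_A$ in $B_0(A)$ has the property that $\chi(y)/2$ is not an algebraic integer. If $\chi_S$ is irreducible, take $\hat\theta=\chi$. Otherwise, $\chi_S=\theta+\theta'$ and $T=S$. No element of $\G$ interchanges $\theta$ and $\theta'$, for then $\chi(y)=2\theta(y)$. Thus, $\theta\in B_0(S)$ has values in $\QQ_p$, and we take $\hat\theta=\theta$.

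\medskip
We are left with the groups of Lie type, say in characteristic $r$. Write $S=\tS'$, where $\tS={\bf G}^F$ and ${\bf G}$ is simple of adjoint type. By Theorem 2.5.1 of \cite{GLS}, we have $A=\tS\rtimes E$, where $E$ is generated by the standard field and graph automorphisms. The group $E$ normalizes both factors of a Borel subgroup $UT_0$ of $\tS$, where $U$ is unipotent and $T_0$ is a torus. Factoring out the nonsimple root subgroups gives a quotient $\bar U$ of $U$ that is a direct sum of finite fields, one for each $F$-orbit of simple roots. The torus acts on these fields by multiplications, and $E$ permutes them by field isomorphisms.

\medskip
{\it Case 4: $p=r$.} We may take $Q=U$, so $N_A(Q)=UT_0E$. Since $T_0E$ acts faithfully on $\bar U$ and $U$ acts trivially, $C_A(Q)\le Q$.

\medskip
{\it Case 5: $p\ne r$ and $p$ does not divide $|\tS:S|$.} Let $\zeta$ be a primitive $r$th root of unity. Let $\xi$ be the linear character of $UE$ that is trivial on $E$ and sends $(t_i)\in\bar U$ to $\prod_i\zeta^{{\rm Tr}(t_i)}$, where ${\rm Tr}$ is the trace to the prime field. For $0<j<r$, the element of $T_0$ at which all simple roots take the value $j$ centralizes $E$ and conjugates $\xi^j$ to $\xi$. Thus, $\hat\Gamma=\xi^A$ is rational valued. Its restriction to $\tS$ is the Gelfand--Graev character $\Gamma$.

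We recall from Chapter 8 of \cite{carter} that $\Gamma$ is multiplicity free, and that its Alvis--Curtis dual $\Xi$ is a sum with signs of distinct irreducible characters, one of which is $1_\tS$. Also, $\Xi$ has exactly one constituent in common with each Deligne--Lusztig character $R_{\bf T}(\lambda)$. By the theorem of Brou\'e and Michel \cite{BM}, each constituent of $\Xi$ in $B_0(\tS)$ occurs in some $R_{\bf T}(\lambda)$ with $\lambda$ of $p$-power order. That theorem also shows that the linear characters in $B_0(\tS)$ have $p$-power order, so $1_\tS$ is the only one.

We extend $\Xi$ to $A$ as follows. Let $\tS\le Y\le A$, and let $M$ be a $Y$-module. Form the augmented oriented chain complex of the building of $\tS$ in which the simplex with parabolic stabilizer $R$ carries the fixed space $M^{O_r(R)}$. This is a complex of $Y$-modules. For an irreducible $\CC\tS$-module, Deligne and Lusztig proved in \cite{DL} that the homology is concentrated in one degree and affords the dual character, up to sign; see also Chapter 4 of \cite{CE}. Let $\hat\Xi$ be the Euler characteristic of the complex for $\hat\Gamma$, with the sign chosen so that $\hat\Xi$ restricts to $\Xi$. Then $\hat\Xi$ is rational valued, and the following hold for each $Y$.
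\begin{enumerate}
\item[(a)] $\hat\Xi_Y$ is a sum with signs of irreducible characters whose restrictions to $\tS$ are the distinct $Y$-orbit sums of the constituents of $\Xi$.
\item[(b)] The part of $\hat\Xi_Y$ in any $p$-block of $Y$ vanishes on the $p$-singular elements of $\tS$.
\end{enumerate}
For (a), each irreducible constituent of $\hat\Gamma_Y$ restricts to an orbit sum of constituents of $\Gamma$. Its homology lies in one degree and restricts to the orbit sum of their duals, so it is irreducible. For (b), $\hat\Gamma$ is afforded by a $p$-adic lattice that is projective over $\tS$, since $U$ is a $p'$-group. Taking fixed points of $O_r(R)$ and inducing from $R$ preserve projectivity. Thus, the terms of the complex and their block summands are projective over $\tS$.

By (a), the constituent of $\hat\Xi$ over $1_\tS$ is a rational linear character. After multiplying $\hat\Xi$ by it, we may assume that it is $1_A$.

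By (b), the principal block part of $\Xi$ has degree divisible by $p$. Its constituents are permuted by a Sylow $p$-subgroup of $A\times\G$, which preserves their signs and degrees and fixes $1_\tS$. Hence, this subgroup fixes a constituent $\chi\ne1_\tS$ of $p'$-degree. Say that $\chi$ occurs in $R_{\bf T}(\lambda)$, where $\lambda$ has $p$-power order. The $p'$-elements of $\G$ fix the roots of unity of $p$-power order, so they fix $R_{\bf T}(\lambda)$ as well as $\Xi$, and therefore they fix $\chi$. Thus, $\chi$ has values in $\QQ_p$.

If $\mu\in\irr{\tS/S}$ is nonprincipal, then $\mu\chi$ is not in $B_0(\tS)$, and so it is not $A$-conjugate to $\chi$. As $\tS/S$ is abelian, it follows that $\theta=\chi_S$ is irreducible and nonprincipal, and that $\theta$ and $\chi$ have the same stabilizer $T$. This stabilizer has $p'$-index. By (a), $\hat\Xi_T$ has a unique constituent $\hat\theta$ over $\chi$. It extends $\theta$ and, by uniqueness, has values in $\QQ_p$.

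Let $x\in C_T(Q)$ and $Y=\tS\langle x\rangle$. Let $b$ be the block containing $\hat\theta_Y$, and let $\Psi$ be the restriction to $\tS$ of the $b$-part of $\hat\Xi_Y$. By (a), $\Psi$ is a subsum of $\Xi$ containing $\chi$, so $[\Psi,R_{\bf T}(\lambda)]\ne0$. By the character formula, $R_{\bf T}(\lambda)$ and $R_{\bf T}(1)$ agree on $p$-regular elements, so (b) gives $[\Psi,R_{\bf T}(1)]\ne0$. Hence, $\Psi$ contains $1_\tS$, and thus $b$ contains $1_Y$. Since $x$ has class size prime to $p$ in $Y$, we obtain $(*)$.

\medskip
{\it Case 6: $p$ divides $|\tS:S|$.} Then $S$ is ${\rm PSL}_n(u)$ with $p\mid(n,u-1)$, or ${\rm PSU}_n(u)$ with $p\mid(n,u+1)$, or $E_6(u)$ with $p=3\mid u-1$, or ${}^2E_6(u)$ with $p=3\mid u+1$. In the first family, let $\Delta$ be the incidence graph of points and hyperplanes; its $S$-orbits of vertices have length $(u^n-1)/(u-1)$. In the other three, let $\Delta$ be the building; the index of each proper parabolic subgroup is divisible by $u+1$, $u^6+u^3+1$, and $u^6-u^3+1$, respectively. In every family, $A$ acts on $\Delta$ and $Q$ fixes no simplex. The reduced homology of $\Delta$ lies in the top degree and affords a rational character $\Phi$ of $A$.

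If $x\in C_A(Q)$, then $Q$ permutes the simplices fixed by $x$ in orbits of length divisible by $p$, and the sign by which $x$ acts on an oriented simplex is constant on each orbit. The Hopf trace formula now gives $\Phi(x)\equiv\Phi(1)\equiv\pm1$. When $\Delta$ is the building, $\Phi_S$ is the Steinberg character, and we take $\hat\theta=\Phi$.

For ${\rm PSL}_n(u)$, Young's rule shows that $\Phi_S$ is the sum of the unipotent characters labeled by $(n-2,1,1)$ and $(n-2,2)$, the second being absent if $n=3$. Since $u\equiv1$, their degrees are congruent to $(n-1)(n-2)/2\equiv1$ and $n(n-3)/2\equiv0$. As the degrees differ, $\Phi=\hat\theta+\eta$, where $\hat\theta$ and $\eta$ are rational valued extensions of these two characters to $A$. Lemma \ref{block} gives $\eta(x)\equiv0$ for $x\in C_A(Q)$, so $\hat\theta$ satisfies $(*)$.
\end{proof}

The passage to $G$ through a wreath product is standard; compare Theorem 2.1 of \cite{hung} and Proposition 3.2 of \cite{LMNT}.

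\begin{corollary}\label{psolvable}
If $a(G)<q$, then $G$ is $p$-solvable.
\end{corollary}

\begin{proof}
Suppose not. By Lemma \ref{quotient}, we may assume that $G$ has a nonabelian minimal normal subgroup $N=S^t$ with $C_G(N)=1$, where $S$ is simple of order divisible by $p$. Take $A$, $T$, $\theta$, and $\hat\theta$ from Theorem \ref{simple}.

We claim that $\theta(1)\ge2q-1$. If $p$ is odd, then $q=2$, and $\theta(1)\ge3$ since $S$ is simple. If $p=2$ and $3$ divides $|S|$, then $q=3$. The rational character $\theta$ is faithful on a subgroup of prime order at least $5$, so its degree is at least $4$, and being odd, it is at least $5$. If $p=2$ and $3$ does not divide $|S|$, then $S$ is a Suzuki group, $q\le5$, and $\theta(1)\ge14$. This proves the claim.

We have $G\le A\wr S_t$, and $T\wr S_t$ has $p'$-index in $A\wr S_t$. After replacing $G$ by a conjugate, we may assume that $I=G\cap(T\wr S_t)$ has $p'$-index in $G$. Note that $I$ is the stabilizer of $\theta\times\dots\times\theta$ in $G$. The character $\hat\theta\times\dots\times\hat\theta$ has a standard extension to $T\wr S_t$ whose values are products of values of $\hat\theta$. Let $\psi$ be its restriction to $I$.

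Suppose that $x\in I$ has class size prime to $p$. Then $x$ centralizes a Sylow $p$-subgroup $Q_1\times\dots\times Q_t$ of $N$, so it normalizes each simple factor. Thus, $x=(x_1,\dots,x_t)$ with $x_i\in C_T(Q_i)$, and $(*)$ gives $\psi(x)\equiv\psi(1)$. By Lemma \ref{block}, $\psi$ lies in $B_0(I)$. The irreducible character $\chi=\psi^G$ then lies in $B_0(G)$ by Corollary 6.2 and Theorem 6.7 of \cite{blocks}, and so $\chi\in\X(G)$. Finally,
$$
\chi(1)-q\ge(2q-1)|G:I|-q\ge(q-1)|G:I|.
$$
Lemma \ref{orbit} yields $a(G)\ge q$, a contradiction.
\end{proof}

\section{Main Theorem}

Everything in the Introduction will be deduced from the following result.

\begin{theorem}\label{main}
Suppose that $a(G)<q$. Then $G$ is $p$-solvable, and it has a possibly empty family of quotients $G_i=V_iH_i$ such that:
\begin{enumerate}
\item each $G_i$ has type I, or has type II with $r\le2q-2$,
\item $\beta\le a(G_i)\le a(G)$ for each $i$,
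\item $G/O_{p',p}(G)$ is a subdirect product of the groups $H_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{psolvable}, $G$ is $p$-solvable. Put $F=O_{p',p}(G)$, and let $D/O_{p'}(G)$ be the Frattini subgroup of $G/O_{p'}(G)$. By the theorems of Gasch\"utz and of Hall and Higman (Sections III.4 and VI.6 of \cite{huppert}), $F/D$ is a direct product of complemented minimal normal $p$-subgroups $V_i$ of $G/D$, and $C_G(F/D)=F$. Put $H_i=G/C_G(V_i)$, and discard those $i$ with $H_i=1$. Then (3) holds. The quotient of $G/D$ by the core of a complement to $V_i$ is isomorphic to $G_i=V_i\rtimes H_i$. Lemma \ref{quotient} gives $a(G_i)\le a(G)<q$. Now (1) follows from Theorem \ref{affine}, and (2) follows from Corollary \ref{attained}.
\end{proof}

Theorem \ref{second} is immediate, since $a(G_i)\ge2$ for type II. For the other results, recall that when $G$ is $p$-solvable, the irreducible characters in $B_0(G)$ are those of $G/O_{p'}(G)$ (Theorem 10.20 of \cite{blocks}).

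\begin{proof}[Proof of Theorem \ref{first}]
If $G$ is $p$-nilpotent, then $a(G)=1<\beta$. If $a(G)<\beta$, then $a(G)<q$, and the family in Theorem \ref{main} must be empty. Hence, $G=O_{p',p}(G)$ is $p$-nilpotent. If $\acdd{k,p'}G<\beta$, then $a(G)<\beta$ by Lemma \ref{quotient} with $N=1$. Corollary \ref{attained} provides a solvable group with one block that meets the bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{values}]
Since $\ell\le n$, we have $f(n)\ge n(m+1)/(n+m)$, and this is at least $2$ when $(n-2)(m-1)\ge2$. Thus, $f(n)<2$ requires $n=2$, or $m=1$, or $(n,m)=(3,2)$. Also, $g(r)\ge(r+1)/2\ge2$.

For (1) and (2), let $\pi$ consist of all primes other than $p$. If $p$ is odd, then $f(2)=2(p+1)/(p+3)$. When $m=1$, we have $n\ge p-1$, so $f(n)\ge2(p-1)/p\ge f(2)$. When $(n,m)=(3,2)$, we have $p=7$ and $f(3)\ge9/5>f(2)$. This proves (1).

If $p=2$, then $m$ and $n$ are odd, so $f(n)<2$ requires $n=2^c-1$ and $f(n)=(\ell+n)/(\ell+1)$. As $\ell$ divides $n$, this is less than $2$ exactly when $\ell=n$, and it then equals $2-2^{1-c}$. Since $g(3)=2$, we obtain (2).

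For (3), let $\pi$ consist of the primes at least $5$. Then $\ell=1$, so $f(n)\ge(n+1)/2$, and $f(5)=4$. Thus, $f(n)>3$ for all $n$, while $g(r)\ge3=g(5)$. Hence, $\beta=3$. Theorem \ref{main} shows that a group meeting this bound has a quotient of type II, and so its $2$-length is at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Take $k=\CC$. Under either of the two conditions, $G/O_{p'}(G)=P\rtimes H$ with $H>1$ an abelian $p'$-group; for the first, this is Theorem \ref{second}. The group $H$ acts faithfully on $P$, and hence on $W$. The irreducible characters of $PH$ of $p'$-degree are those of $PH/P'=C_{P/P'}(H)\times WH$, so $a(G)$ is the average of the irreducible character degrees of $WH$. For the four listed groups, this gives the stated values, all of which are less than $2$.

Conversely, assume that $a(G)<2$. Over an $H$-orbit $O$ in $\irr W$, there are $|H|/|O|$ irreducible characters of $WH$, each of degree $|O|$. Only the principal character of $W$ is fixed by $H$, so
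$$
\sum_{O\ne\{1_W\}}\left(1-\frac2{|O|}\right)<1,
$$
and all the terms are nonnegative. Call an orbit {\it long} if its length is at least $3$. There are at most two long orbits, and if there are two, then one has length $3$ and the other has length $3$, $4$, or $5$.

Since $H$ is abelian and acts coprimely, we can write $\irr W=W_1\times\dots\times W_s$, where the subgroups $K_i=C_H(W_i)$ are distinct and proper, and $H/K_i$ is cyclic and acts without fixed points on $W_i$. If $s=1$, then there are $(|W|-1)/|H|$ nontrivial orbits, all of length $|H|$. Thus, $|H|=2$, or $|H|=|W|-1$, or $|H|=3$ and $|W|=7$. These possibilities give (1), (2), and (3).

Suppose that $s\ge2$. For $i\ne j$, the elements of $W_iW_j$ outside $W_i\cup W_j$ lie in orbits of length $|H:K_i\cap K_j|$. This number is composite, so it is at least $4$. There can be only one orbit of length at least $4$, so $s=2$ and $(|W_1|-1)(|W_2|-1)=|H|$. If $|H:K_i|\ge3$ for some $i$, then $W_i$ contains a second long orbit. This forces $|H:K_i|=3$ and $|H|\in\{4,5\}$, which is impossible. Hence, both indices are $2$, so $|H|=4$ and $|W_1|=|W_2|=3$. This gives (4).
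\end{proof}

\end{document}
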